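# Tight Quantum Query Bounds for Distribution-free Junta Testing

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the number of quantum queries needed to test whether an $n$-variable Boolean function is a $k$-junta, when distance is measured under an unknown distribution to which the tester has coherent access. For $n\ge 1000k$ and $2^{-c\sqrt k}\le\epsilon\le 1/3$, where $c>0$ is an absolute constant, the answer is
$$\Theta\!\left(\frac{k}{\sqrt{\epsilon}\,\log\log(1/\epsilon)}\right).$$
The previous bounds were $O(k/\sqrt\epsilon)$ and $\Omega(\sqrt{k/\epsilon})$, and Belovs left open whether the smaller one can be nearly attained. For constant $\epsilon$ the complexity is $\Theta(k)$. Thus the quadratic quantum speedup for junta testing under the uniform distribution does not survive in the distribution-free model.

## 1 Introduction

A property tester reads a few values of a function $f:\{0,1\}^n\to\{0,1\}$ and decides whether $f$ belongs to a given class or is $\epsilon$-far from all of its members. A central example is the class of *$k$-juntas*, the functions with at most $k$ relevant variables. Fischer et al. [FKRSS04] showed that juntas can be tested at a cost independent of $n$.

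Under the uniform distribution the problem is essentially settled. For constant $\epsilon$ and large $n$, classical testers need $\Theta(k\log k)$ queries [Bla09, Sag18]. Atıcı and Servedio [AS07] gave a quantum tester with $O(k/\epsilon)$ queries, and Ambainis et al. [ABRW16] reduced this to $\tilde O(\sqrt{k/\epsilon})$. Bun, Kothari and Thaler [BKT20] proved a lower bound of $\tilde\Omega(\sqrt k)$. Recently Bao, Gao and Yao [BGY26] obtained the exact order $\Theta(\sqrt{k/\epsilon})$ for $2^{-k/16}\le\epsilon\le1/8$; see also [KMSS26].

**Distribution-free testing with quantum queries.** In the distribution-free model [GGR98], distance is measured under an unknown distribution $\mathcal D$, and the tester pays both for values of $f$ and for samples from $\mathcal D$. If a quantum tester has a circuit that samples $\mathcal D$, it can run the circuit coherently and in reverse. Such access allows amplitude amplification, which underlies the speedups above. It is also what makes lower bounds difficult, since arguments that count classical samples no longer apply.

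**Prior results on distribution-free junta testing.** Chen, Liu, Servedio, Sheng and Xie [CLSSX18] gave the first tester polynomial in $k$, with $\tilde O(k^2)/\epsilon$ classical queries. They also proved an exponential lower bound for non-adaptive testers. Bshouty [Bsh19] improved the upper bound to $O((k/\epsilon)\log(k/\epsilon))$. So for constant $\epsilon$, an unknown distribution costs a classical tester only a constant factor.

Belovs [Bel19] gave a quantum tester with $O(k/\epsilon)$ queries and classical samples, and observed that coherent access to $\mathcal D$ lowers this to $O(k/\sqrt\epsilon)$. He left open whether this is optimal, and noted that $\tilde O(\sqrt{k/\epsilon})$ had not been excluded. To our knowledge, the best lower bound for testers with quantum membership queries and coherent access has been the one inherited from the uniform distribution. Is the true complexity $\sqrt k$, $k$, or something in between? How does it depend on $\epsilon$? We answer both questions.

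### 1.1 Our results

We use two kinds of access to $\mathcal D$, defined in Section 2. *Weak access* is a reversible sampler that may leave garbage. *Strong access* is a garbage-free sampler together with an oracle for the probabilities $\mathcal D(x)$. The algorithm needs only weak access.

**Theorem 1.1 (Upper bound).** *For $2^{-k}\le\epsilon\le1/3$, there is a distribution-free quantum $\epsilon$-tester for $k$-juntas that uses weak access and makes $O\big(k/(\sqrt\epsilon\log\log(1/\epsilon))\big)$ queries.*

This improves Belovs's bound by an unbounded factor as $\epsilon\to0$, although our tester has two-sided error and his is one-sided. Our main result is that nothing more can be saved, even with strong access.

**Theorem 1.2 (Lower bound).** *There is a constant $c>0$ such that for $n\ge1000k$ and $2^{-c\sqrt k}\le\epsilon\le1/3$, every distribution-free quantum $\epsilon$-tester for $k$-juntas with strong access makes $\Omega\big(k/(\sqrt\epsilon\log\log(1/\epsilon))\big)$ queries.*

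*This holds even if the tester need only accept $k$-juntas that are decision trees of depth $O(\log(k/\epsilon))$, and need only reject functions that are $\epsilon$-far from all $\lfloor n/1000\rfloor$-juntas.*

For constant $\epsilon$, Belovs's tester is therefore optimal, and quantum queries save only a factor $\Theta(\log k)$ over classical ones. Moving from the uniform distribution to an unknown one squares the quantum complexity, while it leaves the classical order of growth unchanged.

### 1.2 Ideas and techniques

**The algorithm.** Known testers keep a set of relevant variables or blocks, and use a sample to find one more. Reaching a useful sample can cost $1/\sqrt\epsilon$ queries, so we try to extract a whole certificate from it. Let $h\approx\frac12\log\log(1/\epsilon)$. We show that for a far function one of the following holds:

- useful samples are plentiful;
- enough samples yield $h$ new variables;
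- somewhat fewer samples yield $2^h$ new variables;
- no set of $k$ variables contains most of the certificates.

In the first three cases we save a factor $h$ per variable. In the last case the union size tester of [BGY26] rejects quickly. The proof refines the majority-vote argument of [CLSSX18, Lemma 3.2].

**The lower bound.** We hide a *pool* of $k/2$ variables. An input also contains an *address*, and each address has a secret check on a few pool variables. Samples pass the check at their address. At an address of type 0, the function is 0 when the check passes and 1 when it fails. At an address of type 1, the function is always 1, so the check is invisible.

A yes-instance has addresses of both types. A no-instance uses type 0, but imitates type 1 inside a Hamming ball around each sample labeled 1. Planting balls around a sparse random support, and the resulting proof of farness, follow the non-adaptive lower bound of [CLSSX18]. To expose an imitation, the tester must leave the ball while passing a check that it cannot see. It must therefore flip many variables while sparing most of the pool, and this requires knowing $\Omega(k)$ pool positions.

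A check that is hard to pass by luck reads $\Omega(\log k)$ variables, and a type-0 address would leak them all together. To avoid this loss we use a *cascade* of threshold checks of growing size. Odd layers are visible only at type-0 addresses and even layers only at type-1 addresses. A layer affects the answer only when it fails while the previous, stricter layer passes. This is very unlikely however the query is chosen, so the large layers leak almost nothing.

To make this rigorous, we show that the tester's state is close to a low-degree function of the pool positions. We split each query into a part that leaves the degree unchanged and a part of small norm that opens a layer. The argument combines the polynomial method [BBCMW01] with a count of openings in the spirit of the recording method [Zha19, HM21].

**Organization.** Section 2 defines the model and states the tools we use. Section 3 recalls Belovs's tester. Section 4 proves Theorem 1.1, and Section 5 proves Theorem 1.2.

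## 2 Preliminaries

**Notation.** Logarithms are base 2 unless written $\ln$. We write $|x|$ for Hamming weight. For $S\subseteq[n]$, the string $x_S\circ w$ takes its coordinates in $S$ from $x$ and the rest from $w$. A function $f$ is *$\epsilon$-far* from a class under $\mathcal D$ if $\Pr_{x\sim\mathcal D}[f(x)\ne g(x)]\ge\epsilon$ for every $g$ in the class.

A *distinguishing pair* is a pair $(x,y)$ with $f(x)\ne f(y)$. Its *support* is $\{i:x_i\ne y_i\}$, which must contain a relevant variable.

**Distribution-free quantum testing.** The tester has the membership oracle $|x,u\rangle\mapsto|x,u\oplus f(x)\rangle$ and one of two kinds of access to $\mathcal D$.

- With *weak access* it has a unitary $U$ with $U|0\rangle=\sum_x\sqrt{\mathcal D(x)}\,|x\rangle|\phi_x\rangle$, for arbitrary unit vectors $|\phi_x\rangle$.
- With *strong access* the register $|\phi_x\rangle$ is absent, and the tester can also query $x\mapsto\mathcal D(x)$ in superposition.

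Inverse and controlled calls are allowed, and every call counts as a query. For every valid choice of oracles, an $\epsilon$-tester must accept $k$-juntas and reject functions that are $\epsilon$-far from $k$-juntas under $\mathcal D$, each with probability at least $2/3$.

**Known results.** We use three theorems as black boxes. A *reversible sampler* for a random set is a unitary, given with its inverse, that prepares a state in which measuring one register yields that set.

**Theorem 2.1 (Union size testing [BGY26, Theorem 1.5]).** *Let $0<\delta<1/32$, and let $V$ be a random subset of a finite set, given by a reversible sampler. With $O(\sqrt{k/\delta})$ queries one can distinguish, with bounded error, between the following cases: (i) some set of size at most $k$ contains $V$ with probability 1; (ii) every set of size at most $k$ fails to contain $V$ with probability at least $\delta$.*

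**Theorem 2.2 (Small-range distributions [Zha12]).** *Let $\mu$ be a distribution on a finite set. One oracle has independent values drawn from $\mu$. Another is formed by drawing $r$ values from $\mu$ and assigning each input a uniformly random one of them, independently. A $q$-query quantum algorithm distinguishes the two with advantage $O(q^3/r)$.*

**Theorem 2.3 (Hybrid argument [BBBV97]).** *Let $\psi_t$ be the state of an algorithm just before its $t$-th query to $f$, and let $\Pi$ project onto queries $x$ with $f(x)\ne g(x)$. Replacing $f$ by $g$ changes the acceptance probability by at most $4\sum_t\|\Pi\psi_t\|$.*

**Amplitude amplification.** We need the following standard form.

**Lemma 2.4.** *Let $\mathcal S$ be a quantum algorithm that makes at most $t$ queries and whose classical output lies in a set $E$ with probability $\rho$. For $0<p\le1$, there is an algorithm $\mathbf{Filter}(\mathcal S,E,p)$ with $O(t/\sqrt p)$ queries that succeeds with probability at least $\frac18\min\{1,\rho/p\}$. Given success, its output is distributed as that of $\mathcal S$ conditioned on $E$.*

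*Proof.* Defer all measurements and write $\rho=\sin^2\vartheta$. After $j$ rounds of amplitude amplification [BHMT02], the output lies in $E$ with probability $\sin^2((2j+1)\vartheta)$, and its conditional distribution is unchanged. Let $\Lambda=\lceil p^{-1/2}\rceil$. With probability $1/2$ take $j=0$, which suffices if $\rho\ge1/2$. Otherwise take $j$ uniform in $\{0,\dots,\Lambda-1\}$.

Suppose $\rho<1/2$. If $\Lambda\vartheta\ge\pi/4$, the second option succeeds with probability $\frac12-\frac{\sin4\Lambda\vartheta}{4\Lambda\sin2\vartheta}\ge\frac14$ [BBHT98]. If $\Lambda\vartheta<\pi/4$, it succeeds with probability at least $(2/\pi)^2\Lambda^2\vartheta^2\ge\rho/(4p)$. ∎

## 3 Warmup: A tester with $O(k/\sqrt\epsilon)$ queries

This section restates Belovs's tester [Bel19], whose subroutines we reuse. It maintains a set $I$ of relevant variables and, as in [CLSSX18], rejects after finding $k+1$ disjoint sets that each contain a relevant variable.

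**Lemma 3.1 ([Bel19]).** *There is a procedure $\mathbf{Split}$ that takes a distinguishing pair with support $S$, makes $O(1)$ queries, and succeeds with probability at least $1/3$. On success it returns either a relevant variable in $S$, or two distinguishing pairs with disjoint supports inside $S$.*

*Proof.* Fourier sample $(-1)^f$ on the subcube spanned by the pair $(x,y)$. If the outcome is nonempty, return one of its elements. Otherwise query a random antipodal pair $z,z'$ of the subcube. If $f(z)=f(z')$, one of $x,y$ has the other value, say $x$. Return $(x,z)$ and $(x,z')$.

If each value of $f$ fills at least a third of the subcube, Fourier sampling succeeds with probability at least $8/9$. Otherwise $f(z)=f(z')$ with probability at least $1/3$. ∎

A *batch* is a list of relevant variables and distinguishing pairs whose supports are disjoint from each other and from $I$. To *absorb* a batch, move its variables into $I$. Then repeatedly apply $\mathbf{Split}$ to a remaining pair, replacing the pair on success and moving any variable found into $I$. Reject as soon as $|I|$ plus the number of remaining pairs exceeds $k$.

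**Lemma 3.2.** *Absorption never rejects a $k$-junta. Absorbing a batch of size $m$ either rejects or adds at least $m$ variables to $I$. All absorptions in one run together use $O(k)$ queries in expectation.*

*Proof.* The quantity $|I|+\#\text{pairs}$ never decreases, and it is at most the number of relevant variables. The quantity $2|I|+\#\text{pairs}$ never decreases either. It grows with each successful $\mathbf{Split}$ and is at most $2k$ until rejection. ∎

The procedure $\mathbf{Probe}_I$ draws $x\sim\mathcal D$ and a uniform $w$, and evaluates $f$ at $x$ and $x_I\circ w$. A *hit* occurs if the values differ. If $f$ is $\epsilon$-far from $k$-juntas and $|I|\le k$, a hit has probability at least $\epsilon/2$ [CLSSX18, Lemma 3.2]. Run $\mathbf{Filter}(\mathbf{Probe}_I,\text{hit},\epsilon/2)$ and absorb the resulting pair, $O(k)$ times over. Markov's inequality then gives:

**Theorem 3.3 ([Bel19]).** *With weak access, $k$-juntas can be $\epsilon$-tested with $O(k/\sqrt\epsilon)$ queries.*

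## 4 Proof of Theorem 1.1: A tester with $O(k/(\sqrt\epsilon\log\log(1/\epsilon)))$ queries

Set
$$h=\lfloor\tfrac12\log\log(1/\epsilon)\rfloor,\qquad H=2^h,\qquad \Delta=1/(h\sqrt\epsilon).$$
If $h<2$, then $\epsilon$ is bounded below and Theorem 3.3 suffices. So assume $h\ge2$. Then $1<h<H\le\sqrt{\log(1/\epsilon)}\le\sqrt k$ and $4^H=O(\Delta)$.

### 4.1 Intuition

We aim to pay $O(\Delta)$ queries per relevant variable. Suppose that most samples on which $f$ disagrees with the majority vote over $w$ of $f(x_I\circ w)$ have certificates shorter than $h$. If these certificates all fit in one set $J$ of size $k$, they define a junta on $J$.

This junta must be wrong on many samples, which then carry a short certificate for the wrong value. Such a sample produces a hit with probability at least $2^{-h}$. Moreover, any certificate for its true value has size at least $H$, and this repays the extra cost of finding it.

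### 4.2 Description of the main algorithm and the proof of correctness

A set $A\subseteq[n]\setminus I$ *certifies $b$ at $x$* if $\Pr_w[f(x_{I\cup A}\circ w)\ne b]\le2^{-H-2}$ for uniform $w$.

**Lemma 4.1.** *There is a procedure $\mathbf{Certify}(I,x)$ that makes $O(4^H)$ queries and returns a possibly empty batch. With probability at least $1/2$, the batch either has size $H$ or is a set of fewer than $H$ variables that certifies $f(x)$ at $x$.*

Define an experiment $\mathcal X_I$ as follows. Run $\mathbf{Probe}_I$, and output the empty batch if there is no hit. On a hit with sample $x$, run $\mathbf{Certify}(I,x)$. Output its batch if that is nonempty, and otherwise output the batch consisting of the pair found by the probe.

Let $\mathcal S_I$ be the same experiment with the probe replaced by $\mathbf{Filter}(\mathbf{Probe}_I,\text{hit},\epsilon h^2)$. It makes $O(\Delta)$ queries. If $\mu$ is the probability of a hit, Lemma 2.4 gives, for every set $E$ of nonempty batches,
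$$\Pr[\mathcal S_I\in E]\ \ge\ \frac{\Pr[\mathcal X_I\in E]}{8\max\{\mu,\epsilon h^2\}}.\tag{1}$$
Write $V(\cdot)$ for the set of variables in a batch, ignoring its pairs.

**Lemma 4.2.** *If $f$ is $\epsilon$-far from $k$-juntas and $|I|\le k$, then at least one of the following holds.*

*(a) For some $m\in\{1,h,H\}$, the batch $\mathcal S_I$ has size at least $m$ with probability at least $1/(128m^2)$.*

*(b) Every $J$ with $|J|\le k$ satisfies $\Pr[I\cup V(\mathcal S_I)\not\subseteq J]\ge1/(64h^2)$.*

> **Algorithm QJunta.** Let $C=10\cdot2^{13}$ and $I=\emptyset$. Repeat the following $Ck$ times, and then accept.
>
> 1. Choose each $m\in\{1,h,H,k\}$ with probability $1/(4m)$. With the remaining probability, skip this round.
> 2. If $m<k$, run $\mathbf{Filter}(\mathcal S_I,\ \text{size}\ge m,\ 1/m^2)$ and absorb any batch it returns.
> 3. If $m=k$, apply Theorem 2.1 to $I\cup V(\mathcal S_I)$ with $\delta=1/(64h^2)$, with the error reduced to $1/(10C)$. Reject if it reports case (ii).

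*Proof of Theorem 1.1 assuming Lemmas 4.1 and 4.2.* Apart from absorption, a round that chooses $m$ costs $O(m\Delta)$ queries. For $m=k$ this uses $h\sqrt k\le k$. By Lemma 3.2, the expected total cost is $O(k\Delta)$. Halting at a large constant times this cost adds at most $1/10$ to the error.

If $f$ is a $k$-junta, case (i) of Theorem 2.1 always holds, and only Step 3 can reject. It runs $C/4$ times in expectation, so the rejection probability is at most $1/40$.

Now let $f$ be far. Give a round credit $m$ if it chooses $m$ and either obtains a batch or rejects. By Lemmas 4.2 and 2.4, each round has expected credit at least $2^{-12}$, whatever the history. By Lemma 3.2, the total credit up to and including rejection is at most $2k$. So an unlimited run would reject after at most $2^{13}k$ rounds in expectation. Hence $Ck$ rounds suffice with probability at least $9/10$. ∎

### 4.3 Proof of Lemma 4.1

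Start with $A=\emptyset$. Repeat the following two steps $H$ times, and then return $A$.

1. Draw $\lceil2^{H+2}\ln(4H)\rceil$ uniform strings $w$. If $f(x_{I\cup A}\circ w)=f(x)$ for all of them, return $A$.
2. Otherwise start a list with one of the distinguishing pairs found. Make up to $12H^2$ calls to $\mathbf{Split}$, each on the first pair of the list, replacing that pair whenever two pairs are returned. If a variable is found, add it to $A$ and begin the next repetition. If the list reaches $H$ pairs, return the list. If neither happens, return $A$.

The cost is $O(H2^H\log H+H^3)=O(4^H)$. A set that does not certify $f(x)$ passes Step 1 with probability at most $1/(4H)$. Step 2 needs at most $H$ successful calls, hence at most $3H$ calls in expectation. It therefore runs out of calls with probability at most $1/(4H)$. A union bound over the repetitions finishes the proof. ∎

### 4.4 Proof of Lemma 4.2

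Suppose (a) fails. Taking $m=1$ in (1) gives $\mu<\epsilon h^2$. Taking $m=h$ and $m=H$, and using $h^2\le2H$, we get
$$\Pr[|\mathcal X_I|\ge h]<\epsilon/16,\qquad\Pr[|\mathcal X_I|\ge H]<\epsilon/(8H).\tag{2}$$
Fix $J$ with $|J|\le k$. We may assume $I\subseteq J$, since (b) is trivial otherwise.

Two sets $A,A'$ of size less than $H$ cannot certify different values at the same $x$. Indeed, the subcube fixing $x_{I\cup A\cup A'}$ occupies at least a $2^{-(H-1)}$ fraction of each of their subcubes. Both certified values would thus be taken on at least $7/8$ of it.

Define $\varphi(x)=b$ if some subset of $J\setminus I$ of size less than $h$ certifies $b$ at $x$. If there is no such subset, let $\varphi(x)$ be the majority value of $f(x_I\circ w)$, with ties broken toward 0. Then $\varphi$ depends only on $x_J$, so $\Pr_{\mathcal D}[f\ne\varphi]\ge\epsilon$. Let $Z_1$ be the set of disagreements at which the majority rule was used, and let $Z_2$ contain the other disagreements.

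For $x\in Z_1$, a hit has probability at least $1/2$. If $\mathbf{Certify}$ meets its guarantee, its batch has size at least $h$ or contains a variable outside $J$. Hence
$$\mathcal D(Z_1)/4\le\Pr[|\mathcal X_I|\ge h]+\Pr[V(\mathcal X_I)\not\subseteq J].$$

For $x\in Z_2$, a set of size less than $h$ certifies $1-f(x)$. So a hit has probability at least $2^{-(h-1)}(1-2^{-H-2})\ge1/H$. No set of size less than $H$ certifies $f(x)$, so if $\mathbf{Certify}$ meets its guarantee, its batch has size $H$. Hence
$$\mathcal D(Z_2)/(2H)\le\Pr[|\mathcal X_I|\ge H].$$

Combining these bounds with (2) gives $\epsilon\le\epsilon/4+4\Pr[V(\mathcal X_I)\not\subseteq J]+\epsilon/4$. Thus $\Pr[V(\mathcal X_I)\not\subseteq J]\ge\epsilon/8$, and (1) yields (b). ∎

## 5 Proof of Theorem 1.2: An $\Omega(k/(\sqrt\epsilon\log\log(1/\epsilon)))$-query lower bound

We take $c$ sufficiently small. The range of $\epsilon$ is empty unless $k\ge1/c^2$, so we may treat $k$ as large. Set
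$$q=\left\lfloor\frac{ck}{\sqrt\epsilon\log\log(1/\epsilon)}\right\rfloor\le\frac k\epsilon,\qquad \ell=\lfloor k/2\rfloor,\qquad B=\left\lfloor\frac n{2\ell}\right\rfloor\ge1000,\qquad N=\ell B,$$
$$\alpha=\lceil9\log(k/\epsilon)\rceil\le k/2,\qquad \nu=\lfloor N/100\rfloor\ge n/250.$$

An input is a triple $x=(j,a,y)$ consisting of an *index* $j\in\{0,1\}^\nu$, an *address* $a\in\{0,1\}^\alpha$ and a *payload* $y\in\{0,1\}^N$. The remaining variables are ignored by our functions and are 0 in all samples.

A *list* $\sigma$ assigns an address and a payload to each index. It defines the uniform distribution $\mathcal D_\sigma$ on the $2^\nu$ strings $(j,\sigma(j))$. Applying Hadamard gates to the index and then querying $\sigma$ prepares $\sum_x\sqrt{\mathcal D_\sigma(x)}|x\rangle$. The inverse and controlled versions of this unitary, and the oracle for $\mathcal D_\sigma(x)$, each cost at most two queries to $\sigma$. It therefore suffices to consider *list algorithms*, which make at most $q$ quantum queries to the function and at most $q$ to $\sigma$.

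Section 5.1 defines two distributions, $\mathcal{YES}$ and $\mathcal{NO}$, over (function, list) pairs. We prove three lemmas about them.

**Lemma 5.1.** *Every function drawn from $\mathcal{YES}$ is a $k$-junta and a decision tree of depth $O(\log(k/\epsilon))$.*

**Lemma 5.2.** *With probability $1-o(1)$, a pair $(g,\sigma)\sim\mathcal{NO}$ has $g$ $\epsilon$-far from all $\lfloor n/1000\rfloor$-juntas under $\mathcal D_\sigma$.*

**Lemma 5.3.** *The average acceptance probabilities of a list algorithm on $\mathcal{YES}$ and on $\mathcal{NO}$ differ by $o(1)$.*

*Proof of Theorem 1.2 assuming these lemmas.* A tester with at most $q/2$ queries gives a list algorithm. By Lemmas 5.1 and 5.2, its two average acceptance probabilities differ by at least $1/3-o(1)$. This contradicts Lemma 5.3. ∎

### 5.1 The $\mathcal{YES}$ and $\mathcal{NO}$ distributions

**Cascades.** Let $\lambda=\lceil\ln(1/\epsilon)\rceil\ge2$ and $T=\lceil3\ln(k/\epsilon)\rceil$. Define layer sizes and thresholds by
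$$r_1=2^{12}\lceil\ln\lambda\rceil,\qquad r_i=2^{10}8^i\lambda\ \ (i\ge2),\qquad t_i=\tfrac18-2^{-i-3}.$$
Let $L$ be the least odd integer $L\ge3$ with $r_L\ge64T$. Then $r_L=O(T)$. Since $r_{i+1}\ge8r_i$, the sums $R_i=r_1+\dots+r_i$ satisfy $R_i\le2r_i$. We put $R_0=0$.

A *cascade* of depth $d\in\{0,\dots,L\}$ is a sequence $\xi=(\xi^1,\dots,\xi^d)$ of *layers* $\xi^i\in[\ell]^{r_i}$. It is *deep* if $d=L$. We write $\xi^{\le d'}$ for its first $\min\{d,d'\}$ layers.

A pattern $w\in\{0,1\}^\ell$ *breaks* layer $i$ if more than $t_ir_i$ entries $v$ of $\xi^i$, counted with multiplicity, have $w_v=1$. For a *type* $b\in\{0,1\}$, define
$$F^b_\xi(w)=\begin{cases}i\bmod2&\text{if $i$ is the first layer broken by $w$},\\ b&\text{if $w$ breaks no layer.}\end{cases}$$
In particular $F^b_\xi(0)=b$. Because $L$ is odd, $F^1_\xi$ does not depend on layer $L$.

A *random cascade* has depth $d$ with probability $\omega_d$, where
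$$\omega_L=2.4\epsilon,\qquad \omega_d=0.3\epsilon\,2^{-d}\ \ (0<d<L),\qquad\omega_0=1-\sum_{d\ge1}\omega_d\ge0.1.$$
Given the depth, all entries are independent and uniform.

**Claim 5.4.** *Fix $w$ and $i\ge2$. For uniform layers, the probability that $w$ breaks layer $i$ but not layer $i-1$ is at most $p_i$, where $p_2=\lambda^{-2}$ and $p_i=\epsilon^{2^i}$ for $i\ge3$.*

*Proof.* We have $t_i-t_{i-1}=2^{-i-3}$. If $|w|/\ell$ is at least the midpoint of these thresholds, leaving layer $i-1$ unbroken requires its empirical mean to deviate by at least $2^{-i-4}$. Otherwise, breaking layer $i$ requires such a deviation. Hoeffding's inequality bounds either probability by $\exp(-r_{i-1}2^{-2i-7})\le p_i$. ∎

We also put $p_1=1$.

**Secrets and records.** Index the payload coordinates by $[\ell]\times[B]$. For $s\in[B]^\ell$, let $y[s]=(y_{v,s_v})_{v\in[\ell]}$. These $\ell$ coordinates form the pool. Both distributions begin by drawing the following *secrets*:

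- a uniform $s\in[B]^\ell$;
- independently for each address $a$, a random cascade $\xi_a$, a uniform string $z_a\in\{0,1\}^N$, and a *background type* $b_a$. The type $b_a$ is 0 if $\xi_a$ is deep and is a fair bit otherwise.

Given the secrets, a random *record* $(a,y,b)$ has a uniform address $a$ and a payload $y$ that is uniform subject to $y[s]=z_a[s]$. Its *label* $b$ is a fresh fair bit if $\xi_a$ is deep, and equals $b_a$ otherwise.

A record's payload is uniform on the $N-\ell\ge0.999N$ coordinates outside the pool. So for any fixed $y'$, Hoeffding's inequality gives
$$\Pr[\,|y\oplus y'|\le N/3\,]\le e^{-N/20}.\tag{3}$$

For a collection $\mathcal R$ of records, define
$$G_{\mathcal R}(j,a,y)=F^{\tau}_{\xi_a}\big((y\oplus z_a)[s]\big).$$
Here $\tau=1$ if $\mathcal R$ contains a record $(a,y',1)$ with $|y\oplus y'|\le N/3$, and $\tau=b_a$ otherwise.

**The distribution $\mathcal{NO}$.** Draw a collection $\mathcal R$ of $M=2^{3\nu}$ independent records. For each index $j$ independently, let $\sigma(j)$ be the address and payload of a uniformly chosen record of $\mathcal R$. The function is $g=G_{\mathcal R}$.

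**The distribution $\mathcal{YES}$.** Draw a collection $\mathcal R$ of $M_0=\lceil(k/\epsilon)^4\rceil$ records, conditioned on their addresses being distinct. Form $\sigma$ from $\mathcal R$ in the same way. Let $\tau_a$ be the label of the record with address $a$ if there is one, and let $\tau_a=b_a$ otherwise. The function is
$$f(j,a,y)=F^{\tau_a}_{\xi_a}\big((y\oplus z_a)[s]\big).$$

*Proof of Lemma 5.1.* The function depends only on the $\alpha+\ell\le k$ address and pool variables. It is computed by reading the address and then at most $R_L=O(T)$ pool variables. ∎

*Proof of Lemma 5.2.* Each of the following holds with probability $1-o(1)$.

1. Distinct indices use distinct records. The failure probability is at most $2^{2\nu}/M$.
2. All payloads in $\mathcal R$ are at pairwise distance more than $N/3$. By (3), the failure probability is at most $M^2e^{-N/20}\le e^{-0.008N}$.
3. At least $2.3\epsilon2^\nu$ indices have an address with a deep cascade. This follows from two Chernoff bounds, first over the cascades and then over the records, since $\epsilon2^\alpha$ and $\epsilon2^\nu$ tend to infinity.

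Condition on the secrets, the addresses and payloads, and the assignment of records to indices, and assume these three events. By the second event and $F^b_\xi(0)=b$, the value $g(j,\sigma(j))$ is the label of the record used by $j$. At the indices in the third event, these labels are independent fair bits.

A fixed function errs on fewer than a $0.45$ fraction of these indices with probability at most $\exp(-\epsilon2^\nu/100)$. Otherwise its distance from $g$ is at least $0.45\cdot2.3\epsilon>\epsilon$. There are at most $2^{n+2^{n/1000}}$ juntas to consider, while $\epsilon2^\nu\ge2^{3n/1000}$. A union bound completes the proof. ∎

### 5.2 Proof of Lemma 5.3

Define $\mathcal{HYB}$ by drawing the secrets, the $M_0$ records $\mathcal R$ and the list exactly as in $\mathcal{YES}$, but using the function $G_{\mathcal R}$ in place of $f$. Lemma 5.3 follows from the next two lemmas.

**Lemma 5.5.** *A list algorithm distinguishes $\mathcal{NO}$ from $\mathcal{HYB}$ with advantage $o(1)$.*

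**Lemma 5.6.** *A list algorithm distinguishes $\mathcal{HYB}$ from $\mathcal{YES}$ with advantage $o(1)$.*

*Proof of Lemma 5.5.* Start from $\mathcal{NO}$ and condition on the secrets and $\mathcal R$. The function is then fixed, and the list has independent, identically distributed entries. By Theorem 2.2, we may instead draw $M_0$ records from $\mathcal R$ with replacement and form the list from these. This changes the acceptance probability by $O(q^3/M_0)=O(1/k)$.

Next delete all other records from the definition of the function. Condition on everything except the deleted records, which remain independent. This fixes the algorithm's states when it runs with the new function. By (3), the old and new functions differ at any fixed input with probability at most $Me^{-N/20}$. Theorem 2.3 and Cauchy–Schwarz bound the effect of the deletion by $4q(Me^{-N/20})^{1/2}=o(1)$.

Finally, the $M_0$ chosen records are distinct and have distinct addresses, except with probability $M_0^2/M+M_0^2/2^\alpha=o(1)$. Conditioned on this event, the distribution is $\mathcal{HYB}$. ∎

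*Proof of Lemma 5.6.* Use the same secrets, records and list for both distributions. Let $\hat z_a$ be the payload of the record with address $a$ if there is one, and let $\hat z_a=z_a$ otherwise. Then $\hat z_a[s]=z_a[s]$. The strings $\hat z_a$ are independent and uniform, even given $s$, the cascades, the types and the record addresses.

Condition on the record addresses, the list, and all $\hat z_a$ and $\tau_a$. Queries to $\sigma$ are now fixed unitaries. The remaining randomness is the uniform $s$ and the cascades $\xi=(\xi_a)_a$, which are independent of $s$ and of each other. Given its depth, each cascade still has independent uniform entries.

The depth of $\xi_a$ has law proportional to $(\omega_0,\dots,\omega_{L-1},\kappa\omega_L)$. Here $\kappa=1$ if $a$ has a record, since its label is a fair bit independent of $\xi_a$. If $a$ has no record, then $\kappa=2$ when $\tau_a=0$ and $\kappa=0$ when $\tau_a=1$. In every case,
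$$\frac{\Pr[\operatorname{depth}(\xi_a)>d]}{\Pr[\operatorname{depth}(\xi_a)=d]}\le\begin{cases}51\epsilon&d=0,\\17\cdot2^d&0<d<L.\end{cases}\tag{4}$$

For $x=(j,a,y)$ put $w(x)=(y\oplus\hat z_a)[s]$, so that $f(x)=F^{\tau_a}_{\xi_a}(w(x))$. The functions $f$ and $G_{\mathcal R}$ can differ at $x$ only if $\tau_a=1$, the cascade $\xi_a$ is deep, $|y\oplus\hat z_a|>N/3$, and $w(x)$ breaks no layer. Every such $x$ satisfies one of two conditions:

- **(I)** $|y\oplus\hat z_a|>N/3$ and $|w(x)|<\ell/4$;
- **(II)** $\tau_a=1$, the cascade $\xi_a$ is deep, $|w(x)|\ge\ell/4$, and $w(x)$ does not break layer $L$.

Let $\Pi_{\rm I}$ and $\Pi_{\rm II}$ be the corresponding projectors on the query register. Let $\psi=\psi(s,\xi)$ be the state just before some query, when the algorithm runs with $f$. From now on we use the averaged norm $\|\psi\|^2=\mathbb E_{s,\xi}\langle\psi|\psi\rangle$ for vector-valued functions of $(s,\xi)$.

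The state $\psi$ does not depend on layer $L$ of any cascade with $\tau_a=1$. Since $t_L<1/8$, applying Hoeffding's inequality to that layer gives
$$\|\Pi_{\rm II}\psi\|^2\le e^{-r_L/32}\le e^{-2T}.$$

For condition (I) we use two claims, proved below. Call a function of $(s,\xi)$ *low-degree* if, for each fixed $\xi$, it is a sum of functions that each depend on at most $\ell/2000$ coordinates of $s$.

**Claim 5.7.** *There is a low-degree $\tilde\psi$ with $\|\psi-\tilde\psi\|\le Le^{-T}$.*

**Claim 5.8.** *Every low-degree $\tilde\psi$ satisfies $\|\Pi_{\rm I}\tilde\psi\|\le e^{-\ell/400}\|\tilde\psi\|$.*

For small $c$ we have $T\le\ell/400$ and $L\le k$. The claims therefore give
$$\|\Pi_{\rm I}\psi\|+\|\Pi_{\rm II}\psi\|\le Le^{-T}+2e^{-\ell/400}+e^{-T}\le(L+3)e^{-T}.$$
By Theorem 2.3 and Cauchy–Schwarz, the advantage is at most $4q(L+3)(\epsilon/k)^3=O(1/k)$. ∎

*Proof of Claim 5.7.* We proceed in four steps.

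**Step 1: Factoring a query.** Up to Hadamard gates, a query multiplies a basis state with query register $(x,u)$ by $(-1)^{uf(x)}$. For $x=(j,a,y)$, let $P_i$ be the indicator that $u=1$, that $i\not\equiv\tau_a\pmod 2$, and that $i$ is the first layer of $\xi_a$ broken by $w(x)$. Then
$$(-1)^{uf(x)}=(-1)^{u\tau_a}\prod_{i=1}^L(1-2P_i).$$
We regard $P_i$ as a diagonal operator on vector-valued functions of $(s,\xi)$. Each $1-2P_i$ preserves the norm.

Let $i^-=\max\{i-2,0\}$. Define a linear operator $Q_i$ as follows. On the amplitude of a basis state with address $a$, it substitutes $\xi_a^{\le i^-}$ for the argument $\xi_a$. Write
$$1-2P_i=X_i+Y_i,\qquad X_i=-2P_iQ_i,\qquad Y_i=1-2P_i(1-Q_i).$$
We call $X_i$ an *opening at level $i$*.

**Step 2: Openings have small norm.** Fix a basis state with address $a$, and fix $s$ and all cascades other than $\xi_a$. Let $\varphi(\xi_a)$ be the amplitude.

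If $P_i=1$, then $\xi_a$ has depth at least $i$, so $\xi_a^{\le i^-}$ has exactly $i^-$ layers. Given the depth and these layers, $P_i=1$ has probability at most $p_i$. This is trivial for $i=1$. For $i\ge2$ it follows from Claim 5.4, because layers $i-1$ and $i$ are still uniform.

Letting $\zeta$ be a uniform cascade of depth $i^-$, we obtain
$$\mathbb E\big[P_i\,|\varphi(\xi_a^{\le i^-})|^2\big]\le p_i\Pr[\operatorname{depth}>i^-]\ \mathbb E|\varphi(\zeta)|^2\le p_i\,\frac{\Pr[\operatorname{depth}>i^-]}{\Pr[\operatorname{depth}=i^-]}\ \mathbb E|\varphi(\xi_a)|^2.$$
By (4), the operator $P_iQ_i$ has norm at most $\eta_i$, where
$$\eta_1^2=51\epsilon,\qquad\eta_2^2=51\epsilon/\lambda^2,\qquad\eta_i^2=17\cdot2^{i-2}\epsilon^{2^i}\ \ (i\ge3).$$
Thus $\|X_i\|\le2\eta_i$ and $\|Y_i\|\le1+2\eta_i$. Using $\epsilon^{2^{i-1}}\le\epsilon\,3^{1-2^{i-1}}$, we also have
$$\sum_i\eta_ir_i=O(\sqrt\epsilon\,\lceil\ln\lambda\rceil)+O(\sqrt\epsilon)+O(\lambda\epsilon)=O\big(\sqrt\epsilon\log\log(1/\epsilon)\big).\tag{5}$$

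**Step 3: Only openings raise the degree.** A *profile* $\delta$ assigns to each address $a$ a number $\delta(a)\le L$ that is either 0 or of parity opposite to $\tau_a$. Its *weight* is $\sum_aR_{\delta(a)}$.

A function of $(s,\xi)$ is *$\delta$-local* if it is determined by the prefixes $\xi_a^{\le\delta(a)}$ and by the values $s_v$ for the entries $v$ of these prefixes. Let $\mathcal V_\gamma$ be the span of all functions that are local for some profile of weight at most $\gamma$. For fixed $\xi$, each such local function depends on at most $\gamma$ coordinates of $s$.

The initial state lies in $\mathcal V_0$, and operators that do not depend on $(s,\xi)$ preserve $\mathcal V_\gamma$. We show that
$$Y_i\mathcal V_\gamma\subseteq\mathcal V_\gamma,\qquad X_i\mathcal V_\gamma\subseteq\mathcal V_{\gamma+R_i}.\tag{6}$$

By linearity, consider a $\delta$-local $\varphi$ supported on basis states with a single address $a$. If $i\equiv\tau_a\pmod2$, then $P_i$ vanishes on these states and (6) is clear. Otherwise $Q_i\varphi$ is $\delta$-local, and multiplying by $P_i$ at worst raises $\delta(a)$ to $\max\{\delta(a),i\}$. This proves the statement for $X_i$. It also proves the statement for $Y_i$ when $\delta(a)\ge i$.

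If $\delta(a)<i$, the parity condition forces $\delta(a)\le i^-$. Then $Q_i\varphi=\varphi$, so $Y_i\varphi=\varphi$. This proves (6).

**Step 4: Truncation.** The state $\psi$ is obtained from the initial state by fixed unitaries and at most $q$ factors $1-2P_i$ for each $i$. Set
$$m_i=T+8q\sum_{i'\ge i}\eta_{i'}.$$
Define $\psi^{(i)}$ by expanding every factor of level $i'\ge i$ as $X_{i'}+Y_{i'}$, and keeping only the terms with at most $m_{i'}$ openings at each such level. Factors of level below $i$ stay unexpanded. Thus $\psi^{(L+1)}=\psi$, and we put $\tilde\psi=\psi^{(1)}$.

The difference $\psi^{(i+1)}-\psi^{(i)}$ is a sum of terms with more than $m_i$ openings at level $i$. In these terms the factors of lower level preserve the norm. Apply the triangle inequality, and weight each level-$i$ opening by an extra factor $e$. This gives
$$\|\psi^{(i+1)}-\psi^{(i)}\|\le e^{-m_i}(1+2\eta_i+2e\eta_i)^q\prod_{i'>i}(1+4\eta_{i'})^q\le\exp\Big(-m_i+8q\sum_{i'\ge i}\eta_{i'}\Big)=e^{-T}.$$
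Summing over $i$ yields $\|\psi-\tilde\psi\|\le Le^{-T}$.

By (6), $\tilde\psi\in\mathcal V_\gamma$ for $\gamma=\sum_im_iR_i$. Since $R_1+\dots+R_i\le4r_i$, equation (5) gives
$$\gamma\le4Tr_L+32q\sum_i\eta_ir_i=O(T^2)+O(ck)=O(\log^2k+ck).$$
The last step uses $\log(1/\epsilon)\le c\sqrt k$. For small $c$ we get $\gamma\le\ell/2000$, so $\tilde\psi$ is low-degree. ∎

*Proof of Claim 5.8.* We count low-degree components, in the manner of [FGGS99]. Fix $\xi$ and a basis state whose query $x=(j,a,y)$ has $|y\oplus\hat z_a|>N/3$. Let $\varphi(s)$ be its amplitude in $\tilde\psi$, and let $E$ be the event $|w(x)|<\ell/4$.

The Efron–Stein decomposition gives $\varphi=\sum_{|S|\le\ell/2000}\varphi_S$, where the $\varphi_S$ are orthogonal and $\varphi_S$ depends only on $s_S$. There are at most $(2000e)^{\ell/2000}\le e^{0.0044\ell}$ terms.

As a function of $s$, the weight $|w(x)|$ is a sum of $\ell$ independent bits with total mean $|y\oplus\hat z_a|/B>\ell/3$. After we fix $s_S$, the remaining bits have total mean more than $\ell/4+0.08\ell$. Hoeffding's inequality gives $\Pr[E\mid s_S]\le e^{-0.0128\ell}$. Therefore, with norms taken over $s$,
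$$\|\mathbf 1_E\varphi\|\le\sum_S\|\mathbf 1_E\varphi_S\|\le e^{-0.0064\ell}\sum_S\|\varphi_S\|\le e^{-0.0064\ell+0.0022\ell}\|\varphi\|\le e^{-\ell/400}\|\varphi\|.$$
Squaring, summing over basis states and averaging over $\xi$ proves the claim. ∎
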